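# Leading-order law of radiationless energy exchange in three-kink collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive, with error estimates, the law of energy exchange between three colliding kinks in the Frenkel-Kontorova chain with small spacing $h$. The energy of each kink changes by $h^2$ times an explicit multiple of the derivative of one function of the impact parameter. The error and the radiated energy are $O(h^{4-\delta})$ for every $\delta>0$. The Fourier transform of this function is found exactly, in terms of determinants of one-dimensional integrals. It follows that the exchange is nonzero for all eight assignments of the topological charges and all distinct velocities, apart from isolated values of the impact parameter. The charges fix the width of the strip in which the function is analytic. For symmetric collisions with small velocity $V$, this strip closes only in the kink-antikink-kink case, where the coefficient of $h^2$ in the momentum transfer grows at least as $V^{-2}$.

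## I. Introduction

Solitons of an integrable equation leave a collision with the velocities they had on entering it. A weak perturbation can cause radiation, excite internal modes, or redistribute energy among the solitons. The last effect, the radiationless energy exchange (REE), is expected at first order in the perturbation, and the other two at second order.

A standard setting is the Frenkel-Kontorova (FK) chain
$$
\ddot u_n-h^{-2}(u_{n-1}-2u_n+u_{n+1})+\sin u_n=0, \tag{1}
$$
whose limit as $h\to0$ is the sine-Gordon equation (SGE) $u_{tt}-u_{xx}+\sin u=0$. Dmitriev, Kevrekidis and Kivshar [1] simulated symmetric collisions of kinks ($K$) and antikinks ($\overline K$) in Eq. (1). They saw strong REE in $K\overline KK$ collisions, in a narrow range of initial positions, and practically none in $KKK$ and $KK\overline K$ collisions. They concluded that REE is to be expected for two of the eight charge assignments, and explained this with a three-particle model. That model is qualitative and does not contain $h$.

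The closest analytical work is that of Kivshar and Malomed [2], who found three-soliton energy exchange by formal first-order perturbation theory. As far as we know, the explicit three-kink results of that approach concern fast kinks and perturbations of the potential. Later studies treated energy densities in multi-kink collisions [3] and separatrix maps for weakly interacting solitary waves [4]. Work on quasi-integrability uses parity to show that certain symmetric collisions restore the higher charges [5]. We know of no proof of REE for Eq. (1), and of no evaluation of it at general velocities.

In this paper we supply both. Two tools are borrowed. One is the pairing of the perturbation with parameter derivatives of the multi-soliton solution [6], which leads to an integral of Melnikov type. The other is the set of separated variables used by Babelon, Bernard and Smirnov for form factors [7], together with their practice of discarding exact forms.

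Section II states the results and derives the exchange law from Eq. (1). Section III computes the exchange function and shows that it is never constant. Section IV concludes.

## II. Three-kink collisions in the weakly discrete chain

### A. Three-kink solution and impact parameter

Let the kinks have charges $q_j=\pm1$ and velocities $V_j=\tanh\beta_j$, with $\beta_1<\beta_2<\beta_3$. Put $\rho_{jl}=|\tanh\frac12(\beta_j-\beta_l)|$ and
$$
\theta_j=x\cosh\beta_j-t\sinh\beta_j+a_j,\qquad X_j=\frac{-iq_je^{\theta_j}}{\prod_{l\ne j}\rho_{jl}} .
$$
The three-kink solution of the SGE is [7,8]
$$
U=-4\arg\tau(X),\qquad \tau(X)=\sum_{I\subset\{1,2,3\}}\ \prod_{j\in I}X_j\prod_{j<l\in I}\rho_{jl}^2 , \tag{2}
$$
with $U\to0$ as $x\to-\infty$.

One has $\tau=\det(1+\mathrm{diag}(X)\,C)$, where $C_{jl}=\operatorname{sech}\frac12(\beta_j-\beta_l)$ is positive definite. The eigenvalues of $\mathrm{diag}(X)C$ are imaginary, so $\tau\neq0$. The leading coefficient of $\tau$ as some $X_j\to\infty$ is a function of the same kind with fewer solitons. Hence $U$ belongs to the class $\mathcal A$ of functions of $\theta$ that are analytic on $[-\infty,\infty]^3$, with $e^{\pm\theta_j}$ as the coordinate near $\theta_j=\mp\infty$. In particular, $U_j=\partial U/\partial a_j$ and its derivatives are $O(e^{-|\theta_j|})$. Far from the other two kinks, $U$ is exponentially close to a translate of $4q_j\arctan e^{\theta_j}$, modulo $2\pi$.

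Define the *exchange function*
$$
M=\int_{-\infty}^{\infty}\Big(\int_{-\infty}^{\infty}U_{xx}^2\,dx-\frac83\sum_j\cosh^3\beta_j\Big)dt . \tag{3}
$$
The bracket and its $a$-derivatives decay exponentially away from the three times at which two of the lines $\theta_j=0$ cross. So $M$ is a bounded smooth function of $a$. It is invariant under translations of $x$ and $t$, and therefore depends only on the *impact parameter*
$$
b=\sum_jc_ja_j,\qquad c=\Big(\frac{\sinh(\beta_3-\beta_2)}{\sinh(\beta_3-\beta_1)},\,-1,\,\frac{\sinh(\beta_2-\beta_1)}{\sinh(\beta_3-\beta_1)}\Big). \tag{4}
$$
Here $\sum c_je^{\pm\beta_j}=0$ and $c_1+c_3<1$. Equation (2) gives $U(-\theta)=\mathrm{const}-U(\theta)$, so $M(b)$ is even.

### B. The exchange law

Choose $r>0$ so that the intervals $[V_j-2r,V_j+2r]$ are disjoint. Let $0\le\chi\le1$ be smooth, equal to 1 on $[-1,1]$ and supported in $(-2,2)$. Set $\chi_j(x,t)=\chi((x/t-V_j)/r)$. The energy and momentum of the $j$th kink are
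$$
E_j(t)=h\sum_n\chi_j(nh,t)\,\mathcal E_n,\qquad P_j(t)=-\frac12\sum_n\chi_j(nh,t)\,\dot u_n(u_{n+1}-u_{n-1}),
$$
where
$$
\mathcal E_n=\frac{\dot u_n^2}{2}+\frac{(u_{n+1}-u_n)^2+(u_n-u_{n-1})^2}{4h^2}+1-\cos u_n .
$$
As in [1], the initial data are sampled from the exact solution.

**Theorem 1.** *Fix $\beta$, $q$, $a$, a number $K_0\ge5/r$ and $\delta>0$. Let $T=K_0\ln(1/h)$. Let $u_n$ solve Eq. (1) with $u_n=U(nh,-T)$ and $\dot u_n=U_t(nh,-T)$ at $t=-T$. Then, as $h\to0$,*
$$
\begin{aligned}
E_j(T)-E_j(-T)&=-\frac{h^2}{24}\,c_jM'(b)\sinh\beta_j+O(h^{4-\delta}),\\
P_j(T)-P_j(-T)&=-\frac{h^2}{24}\,c_jM'(b)\cosh\beta_j+O(h^{4-\delta}).
\end{aligned} \tag{5}
$$
*The radiated energy $h\sum_n\mathcal E_n-\sum_jE_j(T)$ is $O(h^{4-\delta})$.*

Thus each rapidity shifts by $-h^2c_jM'(b)/192$, and each squared rest mass $E_j^2-P_j^2$ is unchanged up to $O(h^{4-\delta})$.

To describe $M$, put
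$$
\kappa=e^{(\beta_1+\beta_2+\beta_3)/3},\quad B_j=\frac{e^{\beta_j}}{\kappa},\quad e_1=\sum_jB_j^2,\quad e_2=\sum_jB_j^{-2},
$$
$$
S=\sinh(\beta_2-\beta_1)\sinh(\beta_3-\beta_2),\qquad \Lambda=\frac\pi2\,(1+q_1q_2c_1+q_2q_3c_3). \tag{6}
$$
Let $\mu_{jl}=1$ if $q_j\ne q_l$, and $\mu_{jl}=-2$ if $q_j=q_l$. Write $\widehat M(s)=\int M(b)e^{isb}db$, in the sense of distributions, and $\nu=8Ss/3$.

**Theorem 2.** *For $s\neq0$, $\widehat M(s)$ is given exactly by Eq. (18) below. As $\nu\to+\infty$,*
$$
\widehat M(s)=4S\,e^{-\Lambda s}\left[C_0\nu^{-1/3}+C_1\nu^{-1}+O(\nu^{-3/2})\right], \tag{7}
$$
*where*
$$
\begin{aligned}
C_0&=\frac{4\pi^2\Gamma(1/3)}{3\sqrt3}\left(\mu_{23}\kappa^4+\mu_{12}\kappa^{-4}\right)-2\pi\,\Gamma(2/3)^2,\\
C_1&=\frac{8\pi^2}{15\sqrt3}\left[(\kappa^4+2)e_1+(\kappa^{-4}+2)e_2\right]>0 .
\end{aligned}
$$
*The error is uniform for bounded rapidities, however close they are to each other.*

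**Corollary.** *For all charges and all distinct velocities, $M$ is analytic in $|\mathrm{Im}\,b|<\Lambda$ and singular at $b=\pm i\Lambda$. In particular, the real zeros of $M'$ are isolated.*

Indeed, a compactly supported part of $\widehat M$ contributes an entire function. By Eq. (7) and evenness, the rest contributes a function analytic in the strip. Since $C_1>0$, the function $e^{\Lambda s}\widehat M(s)$ eventually has one sign and is not integrable at $+\infty$, even if $C_0=0$. So $M(iy)$ is unbounded as $y\to\pm\Lambda$, and $M$ is not constant.

### C. Proof of Theorem 1

*Linearized equation.* Let $\mathcal L=\partial_t^2-\partial_x^2+\cos U$. We first show that, for every $\delta'>0$, the propagator of $\mathcal Lw=0$ in $H^1\times L^2$ has norm at most $C_{\delta'}e^{\delta'|t-t'|}$.

If $U$ is replaced by a single kink $U^0$ of velocity $V$, the quantity
$$
\int\left[(w_t+Vw_x)^2+(1-V^2)w_x^2+w^2\cos U^0\right]dx
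$$
is conserved. The last two terms have a nonnegative integral, because the associated operator has the nodeless zero mode $U^0_x$. So $\|w_t+Vw_x\|_2$ stays bounded and $\|w\|_2$ grows at most linearly. The conserved quantity then gives linear growth in $H^1\times L^2$.

Now fix a duration $L$. At a time $t$ with $|t|$ large, split the data by a partition of unity in $x/t$ into three pieces, each supported away from two of the kinks. By finite propagation speed, each piece sees during $[t,t+L]$ a potential that differs from a single-kink potential by $o(1)$ as $|t|\to\infty$. Hence, for $|t|\ge t_0(L)$, the propagator over $[t,t+L]$ has norm at most $C(1+L)$, with $C$ independent of $L$. Choose $L$ with $C(1+L)\le e^{\delta'L}$ and iterate. The remaining bounded time interval contributes a constant. Differentiation in $x$ and Duhamel's formula give the same type of bound in every Sobolev norm.

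*Expansion of the lattice solution.* Insert $U+h^2w_1+\dots+h^{2N}w_N$ into Eq. (1) and expand in $h$. With $w=w_1$, the first equation is
$$
\mathcal Lw=U_{xxxx}/12 .
$$
Each later $\mathcal Lw_i$ is a polynomial in $\sin U$, $\cos U$, derivatives of $U$, and the earlier corrections and their derivatives. Take zero data at $t=-T$. Since $\delta'$ is arbitrary, induction shows that all Sobolev norms of $w_i$ and $\partial_tw_i$ are $O(h^{-\delta})$ on $|t|\le T$, for every $\delta>0$. The residual in Eq. (1) is therefore $O(h^{2N+2-\delta})$ in the norm $(h\sum f_n^2)^{1/2}$.

Let $f_n$ be the difference between $u_n$ and this approximation, and let
$$
\|f\|_h^2=h\sum_n\left[f_n^2+\dot f_n^2+h^{-2}(f_{n+1}-f_n)^2\right].
$$
Since the sine has Lipschitz constant 1,
$$
\frac{d}{dt}\|f\|_h\le2\|f\|_h+O(h^{2N+2-\delta}).
$$
Gronwall's inequality costs a factor $e^{4T}=h^{-4K_0}$. Taking $2N\ge4K_0+3$ gives
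$$
\|u-U-h^2w\|_h=O(h^{4-\delta}),\qquad |t|\le T. \tag{8}
$$

*Energies and momenta.* At $t=\pm T$, the tail of the $j$th kink outside $\{\chi_j=1\}$ is $O(e^{-rT})=O(h^5)$, both uniformly and in $L^2$. The energy density is quadratic near a vacuum, so Eq. (8) gives the bound on the radiated energy.

Substitute Eq. (8) into $E_j$ and $P_j$, and replace the sums by integrals. By the Euler-Maclaurin formula the error is $O(h^{4-\delta})$. The terms without $w$ reduce to translation-invariant functionals of a single kink, so they agree at $t=\pm T$. The terms linear in $w$ vanish at $t=-T$. At $t=T$, after integration by parts and up to negligible terms containing $\partial_x\chi_j$, they are
$$
h^2\!\int\chi_j(U_tw_t-U_{tt}w)\,dx\qquad\text{and}\qquad-h^2\!\int\chi_j(U_xw_t-U_{xt}w)\,dx .
$$
We have $U_t=-\sum_lU_l\sinh\beta_l$ and $U_x=\sum_lU_l\cosh\beta_l$, and $U_l$ is localized at the $l$th kink. Within the allowed error, the two expressions equal $-h^2\Omega_j(T)\sinh\beta_j$ and $-h^2\Omega_j(T)\cosh\beta_j$, where
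$$
\Omega_j=\int(U_jw_t-w\,\partial_tU_j)\,dx .
$$
Finally, $\mathcal LU_j=0$ gives
$$
\dot\Omega_j=\frac1{12}\int U_jU_{xxxx}\,dx=\frac1{24}\frac{\partial}{\partial a_j}\int U_{xx}^2\,dx .
$$
Thus $\Omega_j(T)=c_jM'(b)/24+O(h^5)$, which proves Eq. (5). ∎

## III. Exact form of the exchange function

### A. Description in separated variables

Put $\xi=\kappa(x-t)/2$ and $\eta=(x+t)/(2\kappa)$. Then
$$
\theta_j=B_j\xi+\eta/B_j+a_j,\qquad U_{\xi\eta}=\sin U,\qquad 2\partial_x=\kappa\partial_\xi+\kappa^{-1}\partial_\eta,\qquad B_1B_2B_3=1 .
$$

For $G\in\mathcal A$ let $[G](p)=\int Ge^{ip\cdot\theta}d^3\theta$. Off the planes $p_j=0$, this distribution is a smooth function equal to the Hadamard finite part of the integral. All divergent integrals below are finite parts. Equivalently, each singular endpoint is replaced by a small loop, weighted by the inverse of its monodromy factor minus one. The contours are then compact, and exact forms integrate to zero.

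For $s\ne0$,
$$
\widehat M(s)=\frac{[U_{xx}^2](sc)}{\sinh(\beta_3-\beta_1)} . \tag{9}
$$
To see this, test Eq. (3) against a function of $b$ whose transform is smooth and compactly supported away from 0. The subtracted constant drops out. Insert slowly varying cutoffs in $x$ and $t$ with compactly supported transforms. As these are removed, the transform of the full test function concentrates on the line $p=sc$, away from the planes $p_j=0$. The denominator is the Jacobian of $(x,t,b)\mapsto\theta$. On this line, $[G_\xi]=[G_\eta]=0$ for every $G\in\mathcal A$.

The separated variables $A_1,A_2,A_3$ of [7] can be defined by
$$
Q(\lambda)=\prod_l(\lambda+A_l)=\frac{\prod_j(\lambda+B_j)}{\tau(X)}\;\tau\Big(\Big\{X_j\frac{\lambda-B_j}{\lambda+B_j}\Big\}\Big).
$$
The coefficients of this cubic belong to $\mathcal A$. Setting $\lambda=0$ and $\lambda=\pm B_j$ gives
$$
\psi:=e^{iU/2}=A_1A_2A_3,\qquad (-1)^{3-j}(-iq_j)e^{\theta_j}=\prod_l\frac{B_j-A_l}{B_j+A_l}. \tag{10}
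$$

Write $z_j=A_j^2$ and $\Delta=\prod_{j<l}(z_l-z_j)$, and define
$$
D(z)=\prod_j(z-B_j^2)=z^3-e_1z^2+e_2z-1,\qquad \Phi(A)=\prod_j\Big(\frac{B_j-A}{B_j+A}\Big)^{ip_j}.
$$
The function $\Phi$ is continued from $\Phi(0)=1$ into both half-planes. Let $\gamma_j^\pm$ be the upper or lower semicircle from $-B_j$ to $B_j$. Let $\ell_0=0$ and $\ell_j=p_1+\dots+p_j$. With principal powers of $A$, set
$$
I_j^\pm(m)=\int_{\gamma_j^\pm}\frac{A^m\Phi(A)}{D(A^2)}\,dA,\qquad
N_q=\exp\Big[-\frac\pi2\sum_jq_j(\ell_{j-1}+\ell_j)\Big],
$$
$$
\langle m_1,m_2,m_3\rangle=N_q\det\big[I_j^{q_j}(m_l)\big]_{j,l=1}^3 . \tag{11}
$$
These are entire functions of the exponents.

**Lemma.** *For $k\in\mathbb C$, a symmetric polynomial $G(z_1,z_2,z_3)$, and real $p$ with all $p_j\neq0$,*
$$
[\psi^kG](p)=C_BN_q\int_{\gamma_1^{q_1}\times\gamma_2^{q_2}\times\gamma_3^{q_3}}G\,\Delta\prod_j\frac{A_j^k\Phi(A_j)\,dA_j}{D(z_j)}, \tag{12}
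$$
*where $C_B=8\prod_{j<l}(B_l^2-B_j^2)=64S\sinh(\beta_3-\beta_1)$.*

*Proof.* For fixed $p$, both sides are real analytic in the ordered $B_j$. It therefore suffices to treat $B_1\ll B_2\ll B_3$.

In the coordinate $y_j=(B_j-A_j)/(B_j+A_j)$, the arc $\gamma_j^{q_j}$ is the half-axis $-iq_j[0,\infty]$. On a fixed small complex neighborhood of the product of these closed half-axes, Eq. (10) reads
$$
-iq_je^{\theta_j}=y_j\,(1+\epsilon_j(y)),
$$
with $\epsilon_j$ holomorphic and uniformly small. There $\tau(\pm X)/\prod(1\pm X_j)$ is close to 1, so $\psi^kG$ is holomorphic. Scaling $\epsilon_j$ down to zero deforms the image of the three arcs, with their end loops, into the real contour. The deformation meets no singularity, so Stokes' theorem allows the change of variables.

Since $d\theta_j=\sum_l2B_j\,dA_l/(z_l-B_j^2)$, Cauchy's determinant gives
$$
d^3\theta=-C_B\,\Delta\prod_j\frac{dA_j}{D(z_j)} .
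$$
The sign is absorbed by reversing the three arcs. On $\gamma_j^{q_j}$, the argument of $(B_l-A)/(B_l+A)$ is close to $-q_j\pi$, $-q_j\pi/2$ or $0$ for $l<j$, $l=j$ or $l>j$, respectively. Hence $e^{ip\cdot\theta}=N_q\prod\Phi(A_j)$. ∎

### B. Determinant formula

From now on $p=sc$. The relations $\sum p_jB_j^{\pm1}=0$ give
$$
\frac{\Phi'}{\Phi}=\sum_j\frac{2ip_jB_j}{A^2-B_j^2}=\frac{3i\nu A^2}{D},\qquad
d(A^m\Phi)=\left(mA^{m-1}D+3i\nu A^{m+2}\right)\frac{\Phi\,dA}{D}. \tag{13}
$$
In particular, $I_j^\pm(2)=0$.

Next we express local quantities through the $z_j$. Let $\Psi=Q(\lambda)e^{\lambda\xi/2}$. By Eq. (10), the ratios $\Psi(-B_j)/\Psi(B_j)$ do not depend on $\xi$. The function $\Psi_{\xi\xi}-\lambda^2\Psi/4$ is again a cubic times $e^{\lambda\xi/2}$ and obeys the same three conditions. These determine the cubic up to a factor, for generic $\theta$. By analyticity,
$$
\Psi_{\xi\xi}=\Big(\frac{\lambda^2}4+W\Big)\Psi,\qquad W=\frac{\psi_{\xi\xi}}{\psi}=\frac i2U_{\xi\xi}-\frac14U_\xi^2 . \tag{14}
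$$

The function
$$
R=\frac{\prod_j(\lambda^2-z_j)}{D(\lambda^2)}=1+\frac{r_1}{\lambda^2}+\frac{r_2}{\lambda^4}+\dots
$$
is a constant multiple of $\Psi(\lambda)\Psi(-\lambda)$. It therefore satisfies $R_{\xi\xi\xi}=(\lambda^2+4W)R_\xi+2W_\xi R$. Since $R\to1$ as $\xi\to-\infty$, we obtain the standard trace formulas
$$
r_1=-2W,\qquad r_2=6W^2-2W_{\xi\xi}.
$$

Write $|g_1,g_2,g_3|=\det[g_l(z_j)]$, and let $\sigma_1,\sigma_2$ be the elementary symmetric functions of the $z_j$. Then $r_1=e_1-\sigma_1$ and $r_2=\sigma_2-e_1\sigma_1+e_1^2-e_2$. The identities
$$
|1,z,z^3|=\sigma_1\Delta,\qquad |1,z^2,z^3|=\sigma_2\Delta,\qquad |1,z,z^4|=(\sigma_1^2-\sigma_2)\Delta
$$
give
$$
W\Delta=\tfrac12|1,z,D|,\qquad W_{\xi\xi}\Delta=\tfrac34|1,z,zD|+\tfrac14|1,z^2-e_1z,D| . \tag{15}
$$

Integration by parts gives
$$
16[U_{xx}^2]=\kappa^4[U_{\xi\xi}^2]+\kappa^{-4}[U_{\eta\eta}^2]+6[\sin^2U]+4\big[(\kappa^2U_{\xi\xi}+\kappa^{-2}U_{\eta\eta})\sin U\big].
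$$
The terms in $\eta$ follow from those in $\xi$ by the mirror substitution
$$
(B_j,q_j,p_j)\to(1/B_{4-j},\,q_{4-j},\,p_{4-j}),
$$
which we denote by a star. It preserves $\nu$, $\Lambda$ and $C_B$. It exchanges $e_1$ with $e_2$, and $\mu_{12}$ with $\mu_{23}$. Three terms remain to be computed.

*The term $U_{\xi\xi}\sin U$.* By Eqs. (12) and (15), $[\psi^2W]$ is a determinant with the column $I_j^{q_j}(2)$, so it vanishes. Since $4\psi^2W=iU_{\xi\xi}e^{iU}+(e^{iU})_{\xi\xi}$, we get $[U_{\xi\xi}e^{iU}]=0$. Reversing all charges replaces $U$ by $-U$. Hence $[U_{\xi\xi}\sin U]=0$.

*The term $\sin^2U$.* Equation (12) with $G=1$ and $k=\pm4$ gives
$$
[\sin^2U]=-\tfrac14C_B\big(\langle4,6,8\rangle+\langle-4,-2,0\rangle\big). \tag{16}
$$

*The term $U_{\xi\xi}^2$.* By Eq. (14) and integration by parts,
$$
\partial_k[\psi^kW_{\xi\xi}]\big|_{k=0}=\tfrac i2[U_{\xi\xi}W]=-\tfrac14[U_{\xi\xi}^2].
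$$
Equations (12), (13) and (15) give
$$
[\psi^kW_{\xi\xi}]=-\frac{3i\nu C_B}{4}\left\{\frac{3\langle k,k+2,k+5\rangle}{k+3}+\frac{\langle k,k+4,k+3\rangle-e_1\langle k,k+2,k+3\rangle}{k+1}\right\}.
$$
At $k=0$ the left side vanishes, as do the two determinants containing the exponent 2. So the remaining determinant vanishes too, and the denominators need not be differentiated. Thus $[U_{\xi\xi}^2]=C_BF$, where
$$
F=3i\nu\,\partial_k\big\{\langle k,k+2,k+5\rangle+\langle k,k+4,k+3\rangle-e_1\langle k,k+2,k+3\rangle\big\}\Big|_{k=0}. \tag{17}
$$

Equation (9) now gives the exact formula
$$
\boxed{\ \widehat M(s)=4S\Big\{\kappa^4F+\kappa^{-4}F^\star-\tfrac32\big(\langle4,6,8\rangle+\langle-4,-2,0\rangle\big)\Big\}.\ } \tag{18}
$$

### C. Asymptotics and dependence on the charges

We now prove Eq. (7). Reversing all charges does not change $M$, so we take $q_2=+1$.

Let $s>0$ and $d=-\ell_3=s-p_1-p_3$. By Eq. (13), $\Phi$ increases from 1 to $e^{\pi d}$ along the negative imaginary axis, and
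$$
\pi d=3\nu\int_0^\infty\frac{y^2\,dy}{\prod_j(y^2+B_j^2)} .
$$
For bounded rapidities, each of $s,p_1,p_3,d$ is at least a fixed positive multiple of $\nu$. At first we take all exponents $m$ in $k+\mathbb Z$, with $k\notin\mathbb Z$.

*Elimination of the middle arc.* Put $B_0=0$ and $B_4=\infty$. On the real set $B_i<|A|<B_{i+1}$, the boundary values of $\Phi$ from above and below are $e^{\pm\pi\ell_i}\Phi_0$, with $|\Phi_0|=1$. Let $H_i^+$ and $H_i^-$ be the integrals of $|A|^m\Phi_0/D$ over the positive and negative parts of this set, and let $H_i=H_i^++e^{i\pi m}H_i^-$. Collapsing the upper arcs onto the real axis gives
$$
I_j^+=\sum_{i<j}e^{\pi\ell_i}H_i,\qquad I_3^+=-e^{\pi\ell_3}H_3 .
$$
Let $J(m)=\int_0^{-i\infty}A^m\Phi\,dA/D$. Cauchy's theorem in the two lower quadrants gives
$$
\sum_ie^{-\pi\ell_i}H_i^+=J=-e^{-i\pi m}\sum_ie^{-\pi\ell_i}H_i^- ,
$$
so that $\sum_ie^{-\pi\ell_i}H_i=(1-e^{2\pi ik})J$. Eliminating the $H_i$, we find
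$$
(1-e^{-2\pi s})I_2^+=(1-e^{-2\pi p_3})I_3^++e^{-2\pi(d+p_3)}\big[(e^{2\pi ik}-1)J+(1-e^{-2\pi p_1})I_1^+\big]. \tag{19}
$$

*The remaining integrals.* The integral $I_1^\pm$ collapses onto $(-B_1,B_1)$, and $I_3^\pm$ onto $|A|>B_3$. In the variable $\vartheta=\int A^2dA/D$, they are Fourier integrals with phase $3\nu\vartheta$ and amplitude $A^{m-2}$.

The endpoints $\pm B_j$ correspond to infinite $\vartheta$. Since $\partial_\vartheta=A^{-2}D\,\partial_A$, all derivatives of the amplitude are integrable there, uniformly for bounded rapidities. Repeated integration by parts shows that these endpoints contribute $O(\nu^{-N})$ for every $N$. Only the stationary points $A=0$ and $A=\infty$ remain. The Laplace integral $J$ is dominated by $A=\infty$.

Near each stationary point, set $\vartheta=\mathrm{const}-\zeta^3/3$. Then
$$
A=\zeta\,(1-e_2\zeta^2/5+\dots)\ \text{ near }0,\qquad 1/A=\zeta\,(1-e_1\zeta^2/5+\dots)\ \text{ near }\infty .
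$$
Termwise integration, by stationary phase and Watson's lemma [9], gives
$$
\begin{aligned}
I_1^\pm(m)&\sim f(m)-\tfrac{m-2}5\,e_2\,f(m+2)+\dots,\\
\big(e^{\pi d}I_3^+,\ e^{-\pi d}I_3^-,\ e^{-\pi d}J\big)(m)&\sim v(m)+\tfrac{m-2}5\,e_1\,v(m-2)+\dots
\end{aligned} \tag{20}
$$
Each further term is smaller by a factor $\nu^{-2/3}$. With $\alpha=(m+1)/3$ and $\alpha'=(5-m)/3$, the coefficients are
$$
f(m)=-\tfrac13\Gamma(\alpha)(i\nu)^{-\alpha}\big(1-e^{i\pi\alpha(1\pm3)}\big),
$$
$$
v(m)=(\varepsilon^{-1}-1,\ \varepsilon^2-1,\ \varepsilon)\,g,\qquad g=\tfrac13\Gamma(\alpha')(i\nu)^{-\alpha'},\qquad \varepsilon=e^{2\pi i\alpha'} .
$$

*The determinants.* Insert Eq. (19) into the second row of Eq. (11).

- If $q_3=-1$, the term $I_3^+$ dominates, and the others are exponentially smaller.
- If $q_3=+1$, the term $I_3^+$ cancels against the third row. Then $J$ dominates, and $I_1^+$ is exponentially smaller.

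In both cases the exponential factors combine with $N_q$ to give $e^{-\Lambda s}$. Hence
$$
e^{\Lambda s}\langle m_1,m_2,m_3\rangle\sim\sum_{\rm cyclic}f(m_1)Z(m_2,m_3)+\dots, \tag{21}
$$
where the corrections are generated by Eq. (20). Let $\tilde\varepsilon,\tilde g$ correspond to $\tilde m$. Using $\varepsilon^3=e^{-2\pi ik}$, we have
$$
Z(m,\tilde m)=g\tilde g\times
\begin{cases}
(e^{-2\pi ik}-1)(\varepsilon^{-1}-\tilde\varepsilon^{-1}),&q_3=-1,\\[2pt]
(e^{2\pi ik}-1)\big[\varepsilon(\tilde\varepsilon^{-1}-1)-\tilde\varepsilon(\varepsilon^{-1}-1)\big],&q_3=+1 .
\end{cases}
$$
The product $f(m_1)Z(m_2,m_3)$ is a multiple of $\nu^{(m_2+m_3-m_1-11)/3}$. Also, $Z$ vanishes identically if $m-\tilde m\in3\mathbb Z$.

The poles of the Gamma functions cancel, so $f$ and $Z$ are entire in $k$. Cauchy's formula on circles of radius $1/10$ therefore extends Eq. (21), and its $k$-derivative, to integer $k$. The remainder loses at most a factor $\nu^{1/30}$.

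Write $Z'(m,\tilde m)=\partial_kZ(m+k,\tilde m+k)|_{k=0}$. Direct substitution gives, for either sign of $q_1$ and of $q_3$,
$$
f(0)=-\frac{\Gamma(1/3)}{\sqrt3\,\nu^{1/3}},\quad f(2)=0,\quad f(4)=\frac{\Gamma(5/3)}{\sqrt3\,\nu^{5/3}},\quad f(6)=\frac{\Gamma(7/3)}{\sqrt3\,\nu^{7/3}},
$$
$$
Z(4,3)=Z(2,3)=0,\quad Z'(4,3)=\frac{4\pi^2i\,\mu_{23}}{9\nu},\quad Z(0,5)=\frac{4\sqrt3\,\pi i\,\Gamma(2/3)}{9\,\nu^{5/3}},
$$
$$
Z(6,8)=2\sqrt3\,\pi\,\Gamma(2/3)\,\nu^{4/3},\qquad Z(4,8)=-\frac{2\pi}{\sqrt3}\,\Gamma(1/3)\,\nu^{2/3}.
$$

Up to $O(e^{-\Lambda s}\nu^{-5/2})$, the $k$-derivatives of the three determinants in Eq. (17) are $e^{-\Lambda s}f(0)$ times, respectively,
$$
\tfrac{e_1}5\big[Z(0,5)+3Z'(2,3)\big],\qquad Z'(4,3)+\tfrac{2e_1}5Z'(2,3),\qquad Z'(2,3).
$$
No term in $e_2$ appears, because $f(k+2)Z(k+4,k+3)=O(k^2)$. The terms $Z'(2,3)$ cancel in Eq. (17), leaving
$$
e^{\Lambda s}F=\frac{4\pi^2\Gamma(1/3)}{3\sqrt3}\,\mu_{23}\,\nu^{-1/3}+\frac{8\pi^2}{15\sqrt3}\,\frac{e_1}{\nu}+O(\nu^{-3/2}). \tag{22}
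$$
In the same way,
$$
\begin{aligned}
e^{\Lambda s}\langle4,6,8\rangle&=\big[f(4)-\tfrac25e_2f(6)\big]Z(6,8)+\tfrac45e_1f(4)Z(4,8)+O(\nu^{-3/2})\\
&=\frac{4\pi}3\Gamma(2/3)^2\,\nu^{-1/3}-\frac{32\pi^2}{45\sqrt3}\,\frac{e_1+e_2}{\nu}+O(\nu^{-3/2}).
\end{aligned} \tag{23}
$$
Power counting gives $e^{\Lambda s}\langle-4,-2,0\rangle=O(\nu^{-2})$. Substituting these results and the mirror image of Eq. (22) into Eq. (18) gives Eq. (7). This proves Theorem 2. ∎

### D. Slow symmetric collisions

The collisions simulated in [1] have velocities $(-V,0,V)$. For $a_1=a_3=0$, the impact parameter $b$ is the offset of the middle kink from the symmetric configuration. Here $\kappa=1$, $S=V^2/(1-V^2)$ and $c_1=c_3=\frac12\sqrt{1-V^2}$. Equation (6) gives the following half-widths of the strip of analyticity.

| Charges | $\Lambda$ | Behavior as $V\to0$ |
|---|---|---|
| $KKK$ | $\frac\pi2\big(1+\sqrt{1-V^2}\big)$ | $\to\pi$ |
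| $KK\overline K$ | $\frac\pi2$ | $=\pi/2$ |
| $K\overline KK$ | $\frac\pi2\big(1-\sqrt{1-V^2}\big)$ | $\sim\pi V^2/4$ |

Only in the last case do the singularities at $\pm i\Lambda$ approach the real axis. They meet it at $b=0$, which is the separatrix solution of [1].

This forces a large exchange. There is a constant $C>0$ such that, for $K\overline KK$ collisions and all small $V$,
$$
\sup_b|M'(b)|\ge C\,V^{-2}. \tag{24}
$$

To prove this, note that $C_0>0$ in this case, and that $\Lambda s\to3\pi\nu/32$ as $V\to0$ at fixed $\nu$. Since Eq. (7) is uniform, there is $\nu_0$ such that $\widehat M(s)\ge C'V^2$ for $\nu_0\le\nu\le2\nu_0$ and all small $V$. Take a nonzero smooth function $\varphi\ge0$ supported in $[\nu_0,2\nu_0]$. Then
$$
\int s\,\widehat M(s)\,\varphi(8Ss/3)\,ds\ge C''V^{-2}.
$$
The inverse transform of $\varphi(8Ss/3)$ has an $L^1$ norm independent of $S$. By Parseval's identity, the left side is at most a constant times $\sup|M'|$, which gives Eq. (24).

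For the other charge assignments, Eq. (7) shows that $\widehat M$ is exponentially small in $V^{-2}$ on the same range of $s$.

## IV. Discussion and conclusions

We have obtained the following results directly from the FK equations.

1. The exchange of energy and momentum among three kinks is given at order $h^2$ by Eq. (5). The radiated energy and the changes of the rest masses are $O(h^{4-\delta})$. For two kinks the same proof applies with a constant $M$, so there is no exchange at order $h^2$.

2. The exchange is determined at all distinct velocities by the one-dimensional integrals in Eq. (18).

3. REE occurs at order $h^2$ for all eight charge assignments, at all but isolated impact parameters. The practically elastic $KKK$ and $KK\overline K$ collisions of [1] are therefore inelastic at the same order in $h$ as the $K\overline KK$ collisions. Closeness to a separatrix is not necessary for the effect.

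4. The separatrix governs the sharpness of the effect. In slow symmetric $K\overline KK$ collisions, $M$ has singularities at distance about $\pi V^2/4$ from $b=0$. The largest coefficient of $h^2$ in the momentum transfer grows at least as $V^{-2}$.

The argument also covers the double sine-Gordon equation $u_{tt}-u_{xx}+\sin u=\epsilon\sin2u$. In Sec. II C the source $h^2U_{xxxx}/12$ becomes $\epsilon\sin2U$, and $h^2M/24$ becomes $\epsilon M_0$, where $M_0$ is defined like $M$ with the density $\sin^2U$. By Eq. (16),
$$
\widehat M_0=-16S\big(\langle4,6,8\rangle+\langle-4,-2,0\rangle\big).
$$
Equation (23) shows that $M_0$ is nonconstant for all charges and all distinct velocities.

Theorem 1 holds for fixed velocities as $h\to0$, up to any fixed multiple of the time $\ln(1/h)$. It makes no claim as $t\to\infty$. Equation (24) suggests that the transfer becomes comparable with the incoming momenta at $V\sim h^{2/3}$, where the fusion into a breather seen in [1] could set in. This last estimate is heuristic. That regime, and fractal kink-breather scattering, are not treated here.

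## References

[1] S. V. Dmitriev, P. G. Kevrekidis, and Yu. S. Kivshar, Phys. Rev. E **78**, 046604 (2008); arXiv:0806.1152.

[2] Yu. S. Kivshar and B. A. Malomed, Physica D **24**, 125 (1987); Rev. Mod. Phys. **61**, 763 (1989).

[3] D. Saadatmand, S. V. Dmitriev, and P. G. Kevrekidis, Phys. Rev. D **92**, 056005 (2015); A. Moradi Marjaneh *et al.*, arXiv:1710.10159.

[4] Y. Zhu, R. Haberman, and J. Yang, arXiv:0903.3626.

[5] L. A. Ferreira and W. J. Zakrzewski, arXiv:1011.2176; H. Blas, arXiv:2404.19147.

[6] D. W. McLaughlin and A. C. Scott, Phys. Rev. A **18**, 1652 (1978).

[7] O. Babelon, D. Bernard, and F. A. Smirnov, Commun. Math. Phys. **182**, 319 (1996); arXiv:hep-th/9603010.

[8] R. Hirota, J. Phys. Soc. Jpn. **33**, 1459 (1972).

[9] A. Erdélyi, *Asymptotic Expansions* (Dover, New York, 1956), Chap. II.
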